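\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\al{\alpha}
\def\de{\delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\nt{\noindent}
\def\mc{\mathcal}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\H{{\bf H}}
\def\HH{\overline{\bf H}}
\def\F{\mathcal{F}}
\def\pf{\nt{\em Proof}. }

\begin{document}

\title{A Moise theorem for Riemannian foliations of codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a codimension-4 Riemannian foliation on a closed manifold has a unique
transverse smooth structure as soon as one of its leaves is non-compact. For such
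foliations, every invariant that foliated Donaldson or Seiberg-Witten theory can produce
is an invariant of topological conjugacy. Uniqueness fails when all leaves are compact,
and it fails in every higher codimension even when no leaf is compact.
\end{abstract}

\maketitle

\nt{\em Keywords}: Riemannian foliation, transverse smooth structure, foliated anti-self
duality, leaf closure, pseudogroup, orbifold.\\

\nt MSC (2020) - Primary: 57R30, 57R55

\hspace{21mm} Secondary: 53C12, 57R57, 58H05

\section{Introduction}\label{int}

Instantons can distinguish smooth 4-manifolds that are homeomorphic \cite{do}. In lower
dimensions there is nothing to distinguish, by the work of Moise and Munkres
\cite{moi,mu}. In higher dimensions smooth structures are governed by homotopy theory
\cite{ks}, and the programs of Donaldson-Thomas \cite{dt} and Tian \cite{t} look instead
for invariants of manifolds with additional geometry. Wang \cite{wa} proposed a Riemannian
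foliation $\F$ of codimension 4 as that geometry. He studied the foliated anti-self dual
equation
$$*(F_A\wedge\chi)=-F_A$$
for basic connections $A$, where $\chi$ is the characteristic form of the leaves. His aim
was a Donaldson theory of the leaf space $M/\F$. Kordyukov, Lejmi and Weber \cite{klw}
developed a Seiberg-Witten version and Lin \cite{li} a stable cohomotopy version. See
\cite{bh} for instantons on K-contact 5-manifolds.

These equations depend on the smooth structure transverse to the leaves. If all leaves are
compact, the leaf space is a smooth 4-orbifold, and exotic 4-manifolds give exotic
foliations at once. The new ground opened by the foliated theory is the case of
non-compact leaves, where $M/\F$ is not Hausdorff. The basic question is whether there are
exotic transverse structures to be detected in that case. This paper shows that there are
none.

To be precise, call a homeomorphism $f:M\to M'$ a {\em conjugacy} if it takes the leaves of
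$\F$ onto those of $\F'$. In foliation charts it has the form
$f(x,y)=(\xi(x,y),\eta(y))$. It is {\em transversely smooth} if all the maps $\eta$ are
diffeomorphisms. Our main result, Theorem \ref{main}, is the following.

\smallskip
{\em Let $\F,\F'$ be Riemannian foliations of codimension $4$ on closed manifolds, and
suppose that $\F$ has a non-compact leaf. Then every conjugacy from $\F$ to $\F'$ is
homotopic to a transversely smooth conjugacy.}
\smallskip

We assume neither tautness nor orientability, and we place no restriction on the
dimension, the fundamental group or the structure Lie algebra. In codimension at most 3
the conclusion holds without the hypothesis on the leaves. In every codimension $\geq5$ it
fails, even for foliations with no compact leaf. In codimension 4 we obtain a dichotomy:

\smallskip
\hspace{4mm}one non-compact leaf $\Rightarrow$ topology determines the transverse smooth
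structure;

\hspace{4mm}all leaves compact $\Rightarrow$ a smoothing problem on the 4-orbifold $M/\F$.
\smallskip

\nt In the first case, conjugate foliations have the same moduli spaces of foliated
anti-self dual connections for corresponding bundles and metrics. We do not construct the
invariant envisaged in \cite{wa}. We show that any such invariant can detect exotic
transverse structures only on 4-orbifolds. We also deduce that Riemannian flows on closed
5-manifolds with a non-closed orbit have the same topological and smooth classification.

The closest earlier results concern particular invariants. El Kacimi and Nicolau
\cite{en} proved that basic cohomology is topologically invariant. \'Alvarez L\'opez and
Masa \cite{am} extended this by approximating continuous foliated maps by smooth ones;
such approximations need not be invertible. For compact groups, our theorem has
precedents in the classifications of circle and torus actions on 4-manifolds \cite{fi,or}
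and in the smoothing of finite group actions on 3-manifolds \cite{kl}.

The proof starts from Molino's theory. A non-compact leaf forces a continuous local
symmetry of the transversal, so the space $W$ of leaf closures has dimension at most 3. We
smooth the map induced on $W$ by three-dimensional topology, and lift the isotopy by
adapting the covering homotopy theorem of Palais \cite{pa}. The lifted map may still
spiral infinitely often around the singular leaf closures, and the last step unwinds it.
The symmetry is only local. It may be non-abelian and may have monodromy, so no reduction
to a global group action on the transversal is used.\\

\nt Table of contents

Section \ref{gen}: Generalities on leaf closures.

Section \ref{dis}: Displacements and the covering of isotopies.

Section \ref{bas}: Smoothing on the space of leaf closures.

Section \ref{orb}: Smoothing along the orbits and the rigidity theorem.

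Section \ref{app}: Foliated gauge theory, flows and exotic examples.

\section{Generalities on leaf closures}\label{gen}

Throughout, $\F$ is a Riemannian foliation of codimension $q\leq4$ on a closed connected
manifold $M$. We fix a bundle-like metric $g$ and identify the normal bundle $Q$ with
$(T\F)^\perp$. Primed letters refer to a second such foliation. Homotopies between
conjugacies are always through continuous maps that take leaves into leaves.

\subsection{The closed holonomy pseudogroup}

For small $\rho>0$ the discs $\exp_z\{v\in Q_z:|v|<\rho\}$, $z\in M$, are transversals.
They carry the transverse metric $g_Q$. Let $Y$ be their disjoint union, $\H$ the holonomy
pseudogroup on $Y$, and $\HH$ its closure under locally uniform convergence. Geodesics of
$M$ normal to a leaf stay normal to the leaves and project to geodesics of $Y$. Hence,
after recentering the transversals, every germ in $\HH$ extends to an isometry between
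balls of a fixed radius. We always use this extension.

We quote the structure theory of Molino, Salem and Haefliger; see \cite[Chapter 5 and
Appendix D]{m} and \cite{sa,ha}.

\begin{thm}\label{str}
{\em 1)} The orbits of $\HH$ are the traces of the leaf closures, and are closed
submanifolds of $Y$. The orbit space $W$ is compact and metrizable.

{\em 2)} The elements of $\HH$ that move a given point $y$ slightly form, in the uniform
topology, a local Lie group acting smoothly. It acts transitively near $y$ on the orbit of
$y$. Its Lie algebra is independent of $y$ up to isomorphism, and is zero if and only if
all leaves are compact.

{\em 3)} The stabilizer $K=K_y$ is a compact Lie group, acting linearly in normal
coordinates. Let the slice $V$ be a small ball in the normal space to the orbit at $y$. Any
element of $\HH$ taking a point of $V$ into $V$ lies in $K$, and $V/K$ is a neighborhood of
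the class $[y]$ in $W$.
\end{thm}

A non-zero Killing field does not vanish on an open set. So if $\F$ has a non-compact
leaf, generic orbits have positive dimension and $\dim W\leq q-1$.

Two points of $W$ belong to the same {\em stratum} if they are joined by a path along
which the isomorphism class of the stabilizer is constant. We will often use the fact that
a closed subgroup of a compact Lie group which is isomorphic to the group is the whole
group. In particular the $K$-orbit type is constant along a path in $V/K$ that stays in
one stratum.

A conjugacy $f$ induces local homeomorphisms from $Y$ to $Y'$, also denoted by $f$. They
conjugate $\H$ onto $\H'$:
\begin{equation}\label{equ}
f\circ h=\al(h)\circ f.
\end{equation}
Leaves are locally equidistant and $f$ is uniformly continuous, so (\ref{equ}) holds on
balls of a radius independent of $h$. Passing to limits extends $\al$ to $\HH$. On the
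local Lie groups $\al$ is a continuous isomorphism, and therefore smooth. Thus $f$ induces
a homeomorphism $\bar f:W\to W'$ taking strata to strata.

\subsection{Regular, axial and special points}\label{typ}

Write the slice representation at $y$ as $V=V_1\oplus V_2$, where $V_1$ is the fixed space
of the identity component $K^0$.

\begin{lem}\label{three}
Every point $y$ is of exactly one of the following types.

{\em Regular}: $V_2=0$.

{\em Axial}: $\dim V_2\geq2$ and $K^0$ is transitive on the unit sphere of $V_2$.

{\em Special}: $V_2=T_yY$ has dimension $4$, and $K^0$ is a circle or a $2$-torus.
\end{lem}

\pf The image of $K^0$ in $SO(V_2)$ is closed and connected, and fixes no non-zero vector.
If $\dim V_2$ is 2 or 3, it is therefore all of $SO(V_2)$. If $\dim V_2=4$, then
$V_2=T_yY$ and $K$ acts effectively. A non-abelian closed connected subgroup of $SO(4)$
either contains one of the two $SU(2)$ factors or is conjugate to $SO(3)$. The former
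groups are transitive on $S^3$, and the latter fixes a vector. q.e.d.\\

The regular points are those where $\dim K$ is locally minimal. The special points, for
$q=4$, are those with discrete orbit at which $K^0$ is a torus having $y$ as an isolated
fixed point. Conjugacies therefore preserve types.

Special points are isolated, and correspond to finitely many compact leaves. We choose $g$
so that $g_Q$ is flat near them, by interpolating with the $K$-invariant Euclidean metric
of normal coordinates. Near a special point, $W$ is then the metric cone over the
{\em link} $\La=S^3/K$.

The axial points form an invariant submanifold $Z\subset Y$ with normal spaces $V_2$. Its
closure contains in addition only the special points with $K^0=T^2$. On the regular set
and on $Z$, the components of the orbits form a foliation $\mc O$. Its local leaf spaces
are the spaces $V_1$, on which $K$ acts through a finite group. This makes the image of the
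regular set and the image $\bar Z$ of $Z$ into smooth orbifolds.

Stabilizers are transitive on the normal spheres of $Z$. So the normal exponential map
identifies a neighborhood of any compact part of $\bar Z$ with a {\em collar} in
$\bar Z\times[0,\epsilon)$. We regard $[0,\epsilon)$ as $(-\epsilon,\epsilon)/\pm1$. In
this way the complement $W_0$ of the special points in $W$ becomes a smooth orbifold, with
$\bar Z$ among its mirrors. Its orbifold strata are the strata defined above.

The {\em label} of a point of $W_0$ is its type together with the order of its orbifold
group. At a regular point this order is the index $[K_y:K_{y_0}]$, with $y_0$ generic in
$V_1$. At an axial point it is twice this index. Hence $\bar f$ preserves labels.

\section{Displacements and the covering of isotopies}\label{dis}

This section explains how to turn changes made on transversals, or on $W$, into changes of
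a conjugacy.

\begin{df}
A {\em displacement} of size $\epsilon$ is a map $\psi(y)=\exp_yX(y)$, where $X$ is a
continuous holonomy invariant section of $Q$ with $|X|\leq\epsilon$, viewed as a vector
field on $Y$.
\end{df}

For small $\epsilon$, these are exactly the continuous maps that commute with $\HH$ and
move points by at most $\epsilon$. A displacement induces a map $\bar\psi:W\to W$.

\begin{lem}\label{real}
There is $\rho_0>0$ with the following property. Let $\psi$ be a displacement of size at
most $\rho_0$, such that $\bar\psi$ is a homeomorphism preserving each stratum. Then $\psi$
is induced by a self-conjugacy of $\F$ that is homotopic to the identity.
\end{lem}

\pf Since $\psi$ commutes with $\HH$, we have $K_y\subset K_{\psi(y)}$. The two groups are
isomorphic, hence equal. Suppose $\psi(y_1)=\psi(y_2)$. As $\bar\psi$ is injective,
$y_2=hy_1$ for some $h\in\HH$. Then $h$ fixes $\psi(y_1)$, so it fixes $y_1$. Thus $\psi$
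is injective.

Define $\Psi(z)=\exp_zX(z)$, now using the exponential map of $M$. In a foliation chart
$\Psi$ takes plaques to plaques and induces $\psi$. Along a plaque, $X$ is parallel for
the Bott connection, so its leafwise derivative is $O(\rho_0)$. Hence $\Psi$ is
$C^1$-close to the identity in the plaque coordinate. Two points with the same image under
$\Psi$ lie in one chart, then in one plaque, and so coincide. By invariance of domain
$\Psi$ is a homeomorphism, and it is a conjugacy. The fields $tX$ give the homotopy.
q.e.d.\\

A {\em modification} of a conjugacy $f$ is a map $f_1=\psi'\circ f$ from $Y$ to $Y'$,
where $\psi'$ is a small displacement. Equivalently, $f_1$ is continuous, is uniformly
close to $f$, and satisfies (\ref{equ}) with the same $\al$. Lemma \ref{real} shows that a
sufficiently small modification with $\bar f_1=\bar f$ is induced by a conjugacy homotopic
to $f$.

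Modifications can be made one slice at a time. By Theorem \ref{str}, a small
$K$-equivariant change of $f$ on a compact part of a slice $V$ extends uniquely to a
modification, through the formula $f_1(hv)=\al(h)f_1(v)$. Since $\al$ is smooth, $f_1$ is
smooth near a point of $V$ if and only if $f_1|_V$ is.

\begin{pro}\label{cov}
Let $\si_t$ be an isotopy of $W$ that starts at the identity and preserves each stratum.
Then $\si_1$ is induced by a self-conjugacy of $\F$ that is homotopic to the identity.
\end{pro}

\pf We use the theorem of Palais \cite{pa}, \cite[II.7.3]{bre} in the following form. Let
$K$ be a compact Lie group and $P\to V$ an equivariant map of metrizable $K$-spaces that
preserves stabilizers. Then any homotopy of the induced map $P/K\to V/K$ which preserves
orbit types is covered by an equivariant homotopy.

Fix $\de<\rho_0/10$. As $\dim W\leq4$, there is a finite open cover $U_1,\dots,U_N$ of $W$
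of multiplicity at most 5, such that each $\overline U_i$ lies in $V^i/K^i$ for a slice
$V^i$ of radius at most $\de$. We subdivide the time interval and treat each piece
separately. So we may assume that $\si_t(\overline U_i)\subset V^i/K^i$ for all $t$ and
$i$. Take a partition of unity $\{\la_i\}$ subordinate to the cover, and put
$\tau_i=\la_1+\dots+\la_i$.

We construct displacements $\psi_i$ that induce the maps $w\mapsto\si_{\tau_i(w)}(w)$,
starting from $\psi_0=\mathrm{Id}$. Suppose $\psi_{i-1}$ is given. It preserves
stabilizers, as in the proof of Lemma \ref{real}. In the transversal containing $V^i$,
consider the $K^i$-space
$$P=\{y:\ [y]\in U_i,\ \psi_{i-1}(y)\in V^i\}.$$
The homotopy $(w,s)\mapsto\si_{\min(1,\tau_{i-1}(w)+s)}(w)$ preserves orbit types. So it
is covered by an equivariant homotopy $\ell:P\times[0,1]\to V^i$ starting at $\psi_{i-1}$.

Given any $y$ over $U_i$, choose $h\in\HH$ with $h\psi_{i-1}(y)\in V^i$. Then $hy\in P$,
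and we set
$$\psi_i(y)=h^{-1}\ell(hy,\la_i([y])).$$
Two choices of $h$ differ by an element of $K^i$, so this is well defined. It is
continuous because $h$ can locally be chosen to depend continuously on $y$. It agrees with
$\psi_{i-1}$ where $\la_i=0$, so it extends by $\psi_{i-1}$ to a displacement.

Each step moves the image of a point by at most $2\de$, and each point is affected by at
most five steps. Hence every $\psi_i$ has size at most $10\de$. Finally $\psi_N$ induces
$\si_1$, and Lemma \ref{real} applies. q.e.d.

\section{Smoothing on the space of leaf closures}\label{bas}

In this section $c=\dim W\leq3$, and all isotopies preserve strata and labels. We use the
following classical results.

\smallskip
(T1) A homeomorphism between smooth manifolds of dimension at most 3, without boundary,
which is a local diffeomorphism outside a compact set, is isotopic to a diffeomorphism by
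a compactly supported isotopy \cite{moi,mu,ham}.

(T2) A homeomorphism between compact polyhedra of dimension at most 3 is isotopic to a
piecewise linear homeomorphism \cite{br}.

(T3) Suppose two collars of a compact part of the boundary of a topological manifold agree
near a closed set. Then they can be made to agree near the boundary by an ambient isotopy,
fixed on the boundary and near that closed set \cite[Essay I, Appendix A]{ks}.
\smallskip

\nt Locally flat surfaces in 3-manifolds are tame \cite{bi}, so the usual piecewise linear
facts about discs and annuli apply to them.

Suppose $c$ is 2 or 3. We call the strata of dimension 0 {\em vertices}, and those of
codimension 1 {\em faces}. If $c=3$, the strata of dimension 1 are {\em edges}. On every
edge that is a circle we mark an extra vertex, and we mark its image in $W'$. Away from
the vertices, $W$ is a topological manifold whose boundary is the closure of the faces.

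Each vertex has a neighborhood that is a metric cone over a link $\La$. For special points
this was arranged in Subsection \ref{typ}. For the others we use a Euclidean orbifold
chart $\R^c/\Ga$. Points of $\La$ inherit labels from the rays of the cone.

\begin{lem}\label{link}
Let $\La,\La'$ be the links of vertices $w$ and $\bar f(w)$. Every label-preserving
homeomorphism $\La\to\La'$ is isotopic to an isometry.
\end{lem}

\pf If $c=2$, the link is a circle or an interval. When $w$ is not special, the label of
$w$ determines the length. When $w$ is special, the length is $\pi/2$ or $\pi/4$,
according as both ends or only one end is axial. The lemma follows in this case.

Let $c=3$. If $w$ is not special, $\La$ is a spherical 2-orbifold. If $w$ is special,
$K^0$ is a circle acting on $\C^2$ with coprime weights $a,b>0$. These are read off from
the stabilizers of nearby points, so they are the same at $\bar f(w)$. The link is a
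finite isometric quotient of $\La_0=S^3/K^0$. For $a=b=1$, $\La_0$ is a round sphere. For
$a\neq b$ it is a surface of revolution, and the finite group fixes both poles. In all
cases $\La$ is one of the following:

\smallskip
a sphere with at most three cone points;

a projective plane with at most one cone point;

a disc with at most three corners and no cone point;

a disc with one cone point and at most one corner.
\smallskip

\nt For each of these, the isotopy class of a homeomorphism is determined by its effect on
the marked points and on orientations. For the projective plane this means the local
orientation at the cone point, if there is one. This follows from the Alexander trick and
the classification of isotopy classes on surfaces \cite{ep}.

Metrically, $\La$ is a spherical triangle, or the double of one along two or three of its
sides, or a quotient of a rotationally symmetric sphere by a finite group preserving the
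axis. It is determined by its topological type and labels, together with $a,b$ in the
special case. The reflections and label-preserving symmetries of these models realize
every possible effect on marked points and orientations. q.e.d.

\begin{thm}\label{base}
If $\dim W\leq3$, then $\bar f$ is isotopic to a homeomorphism with the following
properties:

{\em 1)} It restricts to an orbifold diffeomorphism $W_0\to W_0'$.

{\em 2)} Near each special point it is the cone over an isometry of links.

{\em 3)} Near $\bar Z$ it has the form $(w,r)\mapsto(\bar f(w),r)$ in the collars of
Subsection \ref{typ}.
\end{thm}

\pf For $c\leq1$ the space $W$ is a point, a circle or an interval, and the statement is
clear. Let $c$ be 2 or 3. We keep the name $\bar f$ after each isotopy.

\smallskip
\nt Step 1. Vertices. Remove the open cones around the vertices, triangulate the remaining
compact orbifold compatibly with its strata, and cone off. This makes $W$ a polyhedron. Now
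attach an interval at each vertex. If $c=3$, attach also a strip $E\times[0,1]$ along the
closure $E$ of the edges. Do the same for $W'$, and extend $\bar f$ as a product.

In the enlarged polyhedron, $W$, $E$ and the vertices can be recognized topologically from
the local dimension. So (T2) gives a stratum-preserving isotopy of $\bar f$ to a piecewise
linear map. In cone coordinates near a vertex, such a map has the form
$$(r,\la)\mapsto(r\,m(\la),\varphi(\la)),\qquad m>0.$$
An isotopy along rays makes $m=1$ near the vertex. We then cone the isotopy of Lemma
\ref{link}, with a cut-off in $r$. Now $\bar f$ is the cone over an isometry near each
vertex. At a non-special vertex this isometry lifts to an orthogonal map of charts, so
$\bar f$ is an orbifold diffeomorphism there.

\smallskip
\nt Step 2. Edges, when $c=3$. Choose orbifold metrics on $W_0$ and $W_0'$ that equal the
cone metrics near the vertices. In a given edge take a compact arc $A$, so long that
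$\bar f$ is an isometry near its ends and near the rest of the edge. Put $A'=\bar f(A)$.
The normal exponential map and parallel transport give coordinates $(s,u)$ around $A$ and
$A'$. Here $u\in\R^2/\Ga$, with $\Ga$ cyclic or dihedral. Near the two ends,
$\bar f(s,u)=(k(s),R_iu)$ for isometries $R_0,R_1$.

Let $T,T'$ be the tubes $|u|\leq\de$ over $A,A'$, and let $S,S'$ be their lateral
boundaries $|u|=\de$. For suitable $\de_1\ll\de\ll\de_2$, the surface $\bar f(S)$ is
properly embedded in the shell
$$N=\{(s,u):s\in A',\ \de_1\leq|u|\leq\de_2\}.$$
It agrees with $S'$ near the two ends.

If $\Ga$ is cyclic, $N$ is a solid torus. Then $\bar f(S)$ and $S'$ are annuli with the
same boundary, and their cores generate $\pi_1(N)$. An incompressible annulus in a solid
torus is parallel to the boundary, and $S'$ is parallel to both annuli into which
$\partial S'$ cuts $\partial N$. So an isotopy of $N$ fixed on $\partial N$ takes
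$\bar f(S)$ to $S'$.

If $\Ga$ is dihedral, $N$ is a cube with two sides in faces of $W'$, and $\bar f(S)$ is a
disc. It meets each of these sides in an arc with the same endpoints as the corresponding
arc of $S'$. We match these arcs by the two-dimensional Schoenflies theorem, and then the
discs by the three-dimensional one.

In both cases we now have $\bar f(T)=T'$. The restriction $S\to S'$ is a homeomorphism of
annuli or of rectangles. Relative to the two end curves it is isotopic to
\begin{equation}\label{tube}
(s,u)\mapsto(k_1(s),R(s)u).
\end{equation}
Here $k_1:A\to A'$ is a diffeomorphism equal to $k$ near the ends, and $R(s)$ is a smooth
path of isometries equal to $R_0,R_1$ near the ends. For annuli, the path $R(s)$ absorbs
the Dehn twists. Extend this isotopy using a bicollar of $S$. Then $\bar f$ agrees with
(\ref{tube}) on the frontier of $T$ in $W$.

The tube $T$ is a cone over its frontier with apex the midpoint of $A$, and the closures of
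its strata are subcones. The Alexander trick therefore gives an isotopy, relative to the
frontier, from $\bar f|_T$ to (\ref{tube}). Now $\bar f$ is an orbifold diffeomorphism near
the whole edge.

\smallskip
\nt Step 3. Faces and the principal stratum. Choose orbifold metrics, equal to the cone
metrics near the vertices, for which $\bar f$ is an isometry near all vertices and edges.
On the union $\Sigma$ of the faces, $\bar f$ is a diffeomorphism outside a compact set. By
(T1) we can make it a diffeomorphism on all of $\Sigma$, extending the isotopy over a
collar.

The normal geodesic collar of $\Sigma'$ agrees with the image of that of $\Sigma$ outside a
compact part of $\Sigma'$. By (T3) we can make them agree everywhere near $\Sigma'$. Then
$\bar f$ is a product in normal coordinates, and so is an orbifold diffeomorphism near the
faces. On the principal stratum it is now a diffeomorphism outside a compact set. Another
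application of (T1) gives 1) and 2).

\smallskip
\nt Step 4. The collar of $\bar Z$. The diffeomorphism $\bar f$ takes $\bar Z$ to
$\bar Z'$. Near the special points it is an isometry, so it already satisfies 3) there.
Over the remaining compact part of $\bar Z$ we use the relative uniqueness of smooth
tubular neighborhoods. Its proof consists of rescaling in the normal direction and
integrating a cut-off vector field, and applies unchanged to orbifolds. This gives 3).
q.e.d.

\section{Smoothing along the orbits and the rigidity theorem}\label{orb}

Once $\bar f$ is smooth, the remaining lack of smoothness of $f$ is in the direction of the
orbits. Where the orbits have constant dimension, convolution removes it.

\begin{lem}\label{reg}
Let $f$ be a conjugacy for which $\bar f:W_0\to W_0'$ is an orbifold diffeomorphism.

{\em 1)} On the regular set, $f$ induces local diffeomorphisms between the local leaf
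spaces of $\mc O$ and $\mc O'$. If $f$ is smooth near a regular point, it is a local
diffeomorphism there.

{\em 2)} Let $C$ be a compact subset of the regular part of $W$. Let $D\subset W$ be
closed, with $f$ smooth over a neighborhood of $D$. Then $f$ has modifications $f_1$ that
are smooth over a neighborhood of $C$ and equal $f$ over a neighborhood of $D$. The point
$f_1(y)$ is obtained from $f(y)$ by an arbitrarily small motion in its plaque of $\mc O'$.

Both statements also hold for the restriction $f:Z\to Z'$, with $Z$ in place of the regular
set.
\end{lem}

\pf 1) By (\ref{equ}), $f$ induces a local homeomorphism of local leaf spaces, and this
covers $\bar f$. Compose it with the inverse of a smooth lift of $\bar f$. We get an
injective continuous map $j$ of a ball, with $j(v)\in\Ga v$ for the finite orbifold group
$\Ga$. On each component of the set where $\Ga$ acts freely, $j$ equals one element of
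$\Ga$. The elements on the two sides of a mirror are equal or differ by the reflection in
that mirror, and injectivity excludes the second case. Hence $j\in\Ga$, which proves the
first assertion.

If $f$ is smooth, differentiating (\ref{equ}) shows that $df$ maps the tangent space of a
plaque of $\mc O$ onto that of the image plaque. These have the same dimension, so $df$ is
invertible.

2) Near $f(y)$ choose $K'$-equivariant coordinates with values in a product of two
representations, such that the second coordinate defines the plaques of $\mc O'$. On a
slice at $y$ write $f=(a,b)$. By 1), $b$ is smooth. Approximate $a$ uniformly by a smooth
equivariant map $a_1$, using convolution and averaging over $K$. Replace $a$ by
$a+\la(a_1-a)$, where $\la$ is an invariant cut-off function. This modification is smooth
where $\la=1$ and wherever $f$ was already smooth. Finitely many such steps, in slices that
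avoid $D$, give $f_1$.

On $Z$ the same arguments apply with $V_1$ as the slice. q.e.d.\\

The next lemma unwinds a conjugacy around a special leaf.

\begin{lem}\label{spe}
Let $V,V'$ be the slice representations at corresponding special points. Let
$\varphi:S(V)\to S(V')$ be an $\al$-equivariant homeomorphism of unit spheres that induces
an isometry $\La\to\La'$. Then $\varphi$ is joined to an orthogonal map by a path
$\varphi^t$ of $\al$-equivariant maps, all inducing that same isometry.
\end{lem}

\pf Identify the tori $T=K^0$ and $K'^0$ by $\al$, and put $\La_0=S(V)/T$. Quotients by
finite groups of isometries preserve lengths of curves. So the homeomorphism
$\La_0\to\La_0'$ induced by $\varphi$ is an isometry.

\smallskip
\nt Case 1. $\dim T=2$. The stabilizers of the two singular orbits determine the two
weights up to sign. We may therefore identify both $V$ and $V'$ with $\C^2$, with the
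standard action of $T$, so that $\varphi$ preserves $s=|z_1|^2$. Then
$\varphi(z)=u(s)z$ for $0<s<1$, where $u=(u_1,u_2):(0,1)\to T$ is continuous. Continuity of
$\varphi$ shows that $u_1$ extends to $s=1$ and $u_2$ to $s=0$. Hence
$$\varphi^t(z)=u(s_t)z,\qquad s_t=(1-t)s+t/2,$$
extends continuously to $S^3\times[0,1]$. The map $\varphi^1=u(1/2)$ is unitary.

An element $k\in K$ acts on the parameter $s$ trivially or by $s\mapsto1-s$. A regular
$T$-orbit spans $V$, so equivariance of $\varphi$ says that $\al(k)u(s)=u(ks)k$ as linear
maps. As $(ks)_t=k(s_t)$, every $\varphi^t$ is equivariant.

\smallskip
\nt Case 2. $\dim T=1$. Identify $V$ and $V'$ with $\C^2$, with $T$ acting with the same
coprime positive weights $a,b$. Two regular orbits, oriented by $T$, have linking number
$ab$. Since $\varphi$ takes oriented orbits to oriented orbits, it has degree $+1$. The
induced isometry of $\La_0$ therefore preserves orientation.

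This isometry is induced by a unitary map $B$ commuting with $T$. Indeed, for $a=b=1$ the
map $U(2)\to SO(3)$ is onto. For $a\neq b$ the isometry is a rotation about the poles, and
$B$ can be taken diagonal.

On the regular orbits we can now write $\varphi(z)=B(\theta(z)\cdot z)$, where $\theta$ is
a continuous $T$-invariant function with values in $T$. Near the orbit $z_2=0$, the
function $\theta^a=(B^{-1}\varphi(z))_1/z_1$ is continuous. Punctured neighborhoods of a
pole in $\La_0$ are connected, so $\theta$ itself extends continuously over that orbit. The
other pole is treated in the same way. As $\La_0$ is simply connected, $\theta=e^{i\phi}$
for a continuous function $\phi:\La_0\to\R$. Let $\phi_1$ be the mean value of $\phi$, and
set
$$\varphi^t(z)=B(e^{i\phi_t(z)}\cdot z),\qquad\phi_t=(1-t)\phi+t\phi_1.$$
Then $\varphi^1$ is unitary.

To check equivariance, let $k\in K$ act on $T$ by the sign $\varepsilon=\pm1$. The
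orthogonal maps $B^{-1}\al(k)B$ and $k$ act in the same way on $T$ and on $\La_0$. So they
differ by a linear map that commutes with $T$ and preserves every orbit, that is, by an
element $e^{i\omega}\in T$. Equivariance of $\varphi$ then gives
$$\phi\circ k=\varepsilon\phi+\omega,$$
after adjusting $\omega$ by a multiple of $2\pi$. Taking means shows that the constant
$\phi_1$ satisfies the same identity. Hence so does $\phi_t$, and $\varphi^t$ is
equivariant. q.e.d.

\begin{lem}\label{lin}
Let $z\in Z$ and $z'\in Z'$. A homeomorphism between the unit normal spheres at $z$ and
$z'$, equivariant for an isomorphism $K_z\to K'_{z'}$, is the restriction of an orthogonal
map.
\end{lem}

\pf An equivariant map between homogeneous spaces is smooth. If the spheres have dimension
1 or 2, the invariant metric is unique up to scale, so the map is an isometry. If they
have dimension 3, then $K_z$ contains a copy of $SU(2)$ acting freely and transitively, and
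its image does the same on the other sphere. Identify both normal spaces with the
quaternions so that these actions are left multiplication. The map is then right
multiplication by a unit quaternion. q.e.d.\\

We can now prove the rigidity theorem.

\begin{thm}\label{main}
Let $\F,\F'$ be Riemannian foliations of codimension $q$ on closed connected manifolds.
Suppose that $q\leq3$, or that $q=4$ and $\F$ has a non-compact leaf. Then every conjugacy
$f$ from $\F$ to $\F'$ is homotopic, through maps taking leaves into leaves, to a
transversely smooth conjugacy.
\end{thm}

\pf Under either hypothesis $\dim W\leq3$. By Theorem \ref{base} and Proposition
\ref{cov}, we may assume that $\bar f$ has properties 1)--3) of Theorem \ref{base}. All
further changes will be small modifications inducing this same map $\bar f$. By Lemma
\ref{real} they come from conjugacies homotopic to $f$.

\smallskip
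\nt Step 1. Special leaves. Near a special point, $f$ is a norm-preserving equivariant map
from $V$ to $V'$. For small $\epsilon$, apply Lemma \ref{spe} to
$\varphi(v)=f(\epsilon v)/\epsilon$. On the ball of radius $\epsilon$ replace $f$ by
$$rv\mapsto r\varphi^{t(r)}(v),\qquad|v|=1,$$
where $t$ is continuous, $t(\epsilon)=0$, and $t=1$ near $r=0$. This is a modification of
size at most $2\epsilon$. So we may assume that $f$ is orthogonal near every special point.

\smallskip
\nt Step 2. Construction near the axial set. Choose closed cone neighborhoods
$D_1\subset\mathrm{int}\,D$ of the special points of $W$, such that $f$ is orthogonal over
a neighborhood of $D$. Let $Z_1$ be the part of $Z$ that does not lie over
$\mathrm{int}\,D_1$. It is compact modulo $\HH$. For $z\in Z_1$ and a unit normal vector
$v$ to $Z$ at $z$, write $[z,v,r]=\exp_z(rv)$. Use the same notation in $Y'$.

Take $r_0$ so small that, for $r\leq3r_0$, these are tubular coordinates and $\bar f$ is a
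product in them. We also require the normal discs of radius $3r_0$ at points of
$\partial Z_1$ to lie over $\mathrm{int}\,D$.

We apply Lemma \ref{reg} twice. On the regular set it gives a modification $f_1$, equal to
$f$ near $D$ and smooth near every point outside the tube $r<r_0$ over $Z_1$. On $Z$ it
gives a smooth equivariant map $f_Z:Z\to Z'$, close to $f|_Z$ and equal to it near $D$.
Both are obtained from $f$ by small motions in plaques of $\mc O'$. For
$r_0\leq r\leq3r_0$ write
$$f_1[z,v,r]=[a(z,v,r),\,b(z,v,r),\,r].$$

The foot points $a$ and $f_Z(z)$ need not coincide, but they are close to each other in one
plaque of $\mc O'$. Indeed, as $\bar f$ is a product, the foot points of $f[z,v,s]$ for
$0\leq s\leq r$ form a path of small diameter in the orbit of $f(z)$. Its ends are joined
to $f_Z(z)$ and to $a$ by short paths in that orbit. Orbits are closed submanifolds, so the
whole path lies in one plaque.

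Choose smooth functions $\beta:[0,3r_0]\to[r_0,3r_0]$ and $\mu:[0,3r_0]\to[0,1]$ such that
$$\beta=r_0,\ \mu=0\ \text{ near }r=0,\qquad\beta(r)=r,\ \mu=1\ \text{ for }r\geq2r_0.$$
Let $\gamma:[0,1]\to Z'$ be the short geodesic of that plaque, in its induced metric, from
$f_Z(z)$ to $a(z,v,\beta(r))$. Let $\Pi_s$ be parallel transport in the normal bundle of
$Z'$ along $\gamma$, from $\gamma(1)$ to $\gamma(s)$. Define
\begin{equation}\label{glue}
\hat f[z,v,r]=\big[\gamma(\mu(r)),\ \Pi_{\mu(r)}\,b(z,v,\beta(r)),\ r\big].
\end{equation}
This equals $f_1$ for $r\geq2r_0$. Near $\partial Z_1$ it equals $f=f_1$, because there $f$
is orthogonal, so that $\gamma$ is constant and $b$ is independent of $r$. We may therefore
extend $\hat f$ by $f_1$ outside the tube.

Every ingredient of (\ref{glue}) is natural under the isometries in $\HH$ and $\HH'$. So
$\hat f$ satisfies (\ref{equ}). It induces $\bar f$, since $\gamma$ stays in one orbit and
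$r$ is preserved. It is as close to $f$ as we wish, provided $r_0$ and the errors in Lemma
\ref{reg} are small. Hence $\hat f$ comes from a conjugacy homotopic to $f$.

\smallskip
\nt Step 3. Smoothness. Near the special points $\hat f$ is orthogonal. On the regular set
it is smooth by construction, and so is a local diffeomorphism by Lemma \ref{reg}. For the
same reason $\hat f|_Z=f_Z$ is a local diffeomorphism. For small $r$, formula (\ref{glue})
reads
$$\hat f(\exp_z rv)=\exp_{f_Z(z)}(rB_zv),\qquad B_zv=\Pi_0\,b(z,v,r_0).$$
Here $B_zv$ is smooth in $(z,v)$. As $\hat f$ is a conjugacy, each $B_z$ is an equivariant
homeomorphism of normal spheres. By Lemma \ref{lin} it is orthogonal. Thus near $Z$ the map
$\hat f$ is a smooth vector bundle isomorphism over $f_Z$. It is therefore a local
diffeomorphism everywhere. q.e.d.

\begin{rem}
The geodesic $\gamma$ in (\ref{glue}) matters when the structure Lie algebra is not
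abelian. For example, let $SU(2)$ act on a complex line bundle of degree one over $S^2$.
Right translations are equivariant maps of the unit circle bundle $SU(2)$, but most of them
do not preserve its fibers. So one cannot simply extend $f_1$ radially across $Z$.
\end{rem}

\section{Foliated gauge theory, flows and exotic examples}\label{app}

Let $\F$ have codimension 4 and be transversely oriented, and let $P$ be a foliated
principal bundle with compact structure group. Wang \cite{wa} observed that for basic
connections the foliated anti-self dual equation is equivalent to $\overline*F_A=-F_A$,
where $\overline*$ is the Hodge star of $g_Q$. Write $\mc M_{\rm b}(P,g_Q)$ for the space
of solutions modulo basic gauge transformations.

\begin{cor}\label{gauge}
Let $\F,\F'$ be topologically conjugate, transversely oriented Riemannian foliations of
codimension $4$ on closed connected manifolds, with compatible orientations. Suppose $\F$
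has a non-compact leaf. Then there are bijections $P'\leftrightarrow P$ between
isomorphism classes of foliated bundles, and $g_Q'\leftrightarrow g_Q$ between holonomy
invariant metrics, together with homeomorphisms
$$\mc M_{\rm b}(P',g_Q')\cong\mc M_{\rm b}(P,g_Q).$$
Corresponding connections have isomorphic deformation complexes. These identifications are
compatible with an isomorphism of basic cohomology rings and a bijection between the
compact leaves.
\end{cor}

\pf Take a transversely smooth conjugacy $f$ from Theorem \ref{main}. It still preserves
the transverse orientations, since it differs from the given conjugacy by small
displacements. A smooth basic form on an open subset of $M'$ is locally a form in the
transverse variables only. So it pulls back by $f$ to a smooth basic form, even though $f$
need not be differentiable along the leaves. The same holds for basic functions and
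holonomy invariant metrics, and for $f^{-1}$.

A foliated bundle is given by basic transition functions. A basic connection on it is given
by local basic 1-forms, and a basic gauge transformation by local basic functions. Pulling
back all these data gives the required bijections. They are continuous in the $C^\infty$
topology, and commute with $d$, with wedge products and with $\overline*$. q.e.d.

\begin{rem}
1) Consequently any Donaldson type invariant built from these data, and independent of the
metric, depends only on the topological conjugacy class of $\F$ when $\F$ has a non-compact
leaf. This does not rely on any compactness or transversality theorem for the moduli space.

2) The same holds for the basic Seiberg-Witten equations of \cite{klw,li}. Tautness is
preserved, since for transversely oriented $\F$ it is equivalent to $H^4_{\rm b}(M)\neq0$
\cite{ma}. For a metric with minimal leaves, the basic Dirac operator involves only $g_Q$
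and the spin$^c$ connection. So the equations correspond under $f$.

3) We do not claim that these invariants vanish. They may well distinguish foliations that
are not topologically conjugate.
\end{rem}

When all leaves are compact, our lemmas identify the remaining problem exactly.

\begin{pro}
Let $\F,\F'$ be Riemannian foliations of codimension $4$ on closed connected manifolds,
with all leaves compact. They are transversely smoothly conjugate if and only if there is a
conjugacy $f$ for which $\bar f:M/\F\to M'/\F'$ is isotopic, preserving strata, to an
orbifold diffeomorphism.
\end{pro}

\pf Necessity is clear. Conversely, by Proposition \ref{cov} we may assume that $\bar f$ is
an orbifold diffeomorphism. All points are regular and the plaques of $\mc O$ are points.
So $f$ is transversely smooth by part 1) of Lemma \ref{reg}. q.e.d.\\

For foliations of dimension one the conjugacy can also be smoothed along the leaves. This
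covers, for instance, irregular Reeb flows on Sasakian and K-contact 5-manifolds.

\begin{cor}
Let $\F,\F'$ be Riemannian foliations of dimension one on closed connected $5$-manifolds,
and suppose that $\F$ has a non-compact leaf. If they are conjugate by a homeomorphism,
they are conjugate by a diffeomorphism.
\end{cor}

\pf Let $f$ be a transversely smooth conjugacy. On both sides use foliation charts in which
$x$ is arc length along the leaves. Then $f=(\xi(x,y),\eta(y))$, with $\xi$ strictly
monotone in $x$. For small $\de$ replace $\xi$ by
$$\xi_\de(x,y)=\frac1{2\de}\int_{-\de}^{\de}\xi(x+t,y)\,dt.$$
Changes of the leaf coordinate have the form $x\mapsto\pm x+c(y)$, so this defines a global
map. The derivative $\partial_x\xi_\de$ is continuous and nowhere zero.

Now mollify $\xi_\de$ in finitely many charts, using cut-offs and leaving $\eta$ unchanged.
The approximation is uniform together with the $x$-derivative. We obtain a local
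diffeomorphism that takes leaves to leaves and is homotopic to $f$. It is a covering map
inducing an isomorphism on $\pi_1$, hence a diffeomorphism. q.e.d.\\

We make no assertion about smoothness along leaves of higher dimension. The final example
shows that the hypotheses of Theorem \ref{main} are sharp.

\begin{ex}
Let $X_1,X_2$ be closed simply connected 4-manifolds that are homeomorphic but not
diffeomorphic \cite{do}. For $k\geq0$, foliate $M_i=X_i\times T^{k+1}$ by a linear flow on
the torus with dense orbits. These are Riemannian foliations of codimension $4+k$, and they
are topologically conjugate. The manifolds $M_1$ and $M_2$ are even diffeomorphic. Indeed
$X_1$ and $X_2$ are $h$-cobordant \cite{wal}, and the $s$-cobordism theorem applies after
multiplying by a circle.

The smooth basic functions on $M_i$ are exactly the smooth functions on $X_i$. A
transversely smooth conjugacy would therefore induce a diffeomorphism $X_1\to X_2$, so none
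exists. For $k=0$ the codimension is 4 and all leaves are compact. For $k\geq1$ the
codimension is at least 5 and no leaf is compact.
\end{ex}

\end{document}
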